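# Conifolds are Algorithmically Decidable in Every Dimension

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** This paper settles when a finite simplicial complex can be recognized as a conifold, that is, as a manifold with isolated conical singularities. Schleich and Witt gave an algorithm in four dimensions and used it to generate the spaces in a Euclidean sum over histories. It is shown here that there is an algorithm in every dimension $n$ and that it runs in polynomial time, although manifolds cannot be recognized when $n\ge5$. One can also ask whether the complex is homeomorphic to a PL conifold, or to a smooth conifold. Both questions are shown to be decidable for every $n\neq5$ and undecidable for $n=5$. The algorithms provide lists of spaces for Regge calculus in higher dimensions.

## Introduction

A Euclidean sum over histories for gravity contains a sum over spaces as well as an integral over metrics. Formally, the expectation value of a geometrical quantity $A$ is

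$$\langle A\rangle=\frac{\sum_X\int Dg\;A(g)\,e^{-I[g]}}{\sum_X\int Dg\;e^{-I[g]}}.\tag{1}$$

In a discrete treatment each $X$ is presented as a finite simplicial complex. One therefore needs a test that tells whether a given complex represents one of the spaces allowed in (1). Following Hartle's study of pseudomanifolds in two dimensions [1], Schleich and Witt [2] proposed that the allowed spaces be the conifolds.

**Definition (1.1).** *A closed $n$-conifold, $n\ge2$, is a compact connected metrizable space in which every point has a neighborhood homeomorphic to the open cone over a closed connected topological $(n-1)$-manifold, with the point as apex. A PL or smooth conifold is obtained from a compact connected PL or smooth manifold by coning off each boundary component separately.*

Their main result is that conifolds are decidable for $n\le4$. Their algorithm checks that the complex is a *combinatorial* conifold, meaning that each vertex link is a closed connected combinatorial manifold. At the time no test for 4-manifolds was known.

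The 3-sphere algorithm of Rubinstein and Thompson [3] has since made combinatorial 4-manifolds and combinatorial 5-conifolds decidable. This method cannot go much further. Novikov's theorem [4] makes combinatorial conifolds undecidable for $n\ge7$. The case $n=6$ amounts to recognizing the PL 4-sphere, which is recorded as open in Refs. [5,6]. Whether a complex is a *topological* manifold is undecidable for all $n\ge5$; the last case follows from recent work of MacManus and Vankov [6]. It might seem that conifolds gain at most one dimension over manifolds.

This paper shows that they gain every dimension. The obstacle above comes from requiring a special kind of triangulation, and Def.(1.1) makes no such requirement. For $n\le4$ the distinction is invisible, but in higher dimensions it changes the answer. The table records which questions about an $n$-dimensional complex $K$ are decidable. The entries in bold are proved here.

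| Question | $n\le4$ | $n=5$ | $n=6$ | $n\ge7$ |
|---|---|---|---|---|
| Is $K$ a triangulation of a manifold? | yes | no | no | no |
| Is $K$ a combinatorial conifold? | yes | yes | see above | no |
| Is $K$ a triangulation of a conifold? | yes | **yes** | **yes** | **yes** |
| Is its space homeomorphic to a PL conifold? | yes | **no** | **yes** | **yes** |
| Is its space homeomorphic to a smooth conifold? | yes | **no** | **yes** | **yes** |

The underlying structure theory is not new. The local topology of polyhedral homology manifolds is due to Edwards, Cannon, Freedman and Quinn [7–9]. The obstruction to a PL structure is due to Kirby and Siebenmann [10], and its relation to Rokhlin invariants is classical [11]. Quinn's survey [12] collects these results and is the closest antecedent of Sections 2 and 3. The contribution here is the set of decision theorems. Those for topological and PL conifolds follow fairly directly once the structure theory is applied to vertex links. The smooth case for $n\ge9$ and the failure at $n=5$ require further constructions.

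Section 2 will characterize the triangulations of conifolds by homology alone. Section 3 will determine when such a conifold has a PL structure. Section 4 will derive the algorithms and then treat five dimensions. Section 5 will apply the results to Regge calculus. Two lemmas needed for the smooth case are proved in the appendices.

## 2. Homology Manifolds and Homology Conifolds

All complexes are finite. Throughout, $K$ is a connected complex of dimension $n\ge2$, $|K|$ is its underlying space, and $\mathrm{lk}(\sigma)$ is the link of a simplex $\sigma$. Homology has integer coefficients unless others are shown, and $S^{-1}$ is the empty set. The open cone over a compact space $L$ is written $cL$. At a point $x$ interior to a $k$-simplex $\sigma$,

$$H_i(|K|,|K|-x)\cong\tilde H_{i-k-1}(\mathrm{lk}(\sigma)).\tag{2}$$

**Definition (2.1).** *A homology $m$-manifold is an $m$-dimensional complex in which the link of every $k$-simplex has the reduced homology of $S^{m-k-1}$.*

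**Definition (2.2).** *$K$ is a homology conifold if the link of every vertex is nonempty and connected, and the link of every $k$-simplex with $k\ge1$ has the reduced homology of $S^{n-k-1}$.*

A link within a link is again a link of $K$. Thus Def.(2.2) says that each vertex link is a connected homology $(n-1)$-manifold.

In dimensions at most two, a homology manifold with the homology of a sphere is a combinatorial sphere. Hence homology manifolds of dimension at most three are combinatorial manifolds. In particular, for $n\le4$ the homology conifolds are exactly the combinatorial conifolds of Ref. [2].

In higher dimensions three known results are needed. A *resolution* of a homology manifold $L$ is a closed topological manifold $M$ of the same dimension with a cell-like map $M\to|L|$. Such a map is a homotopy equivalence.

**Theorem (2.3).**

*i) A homology $m$-manifold with $m\ge5$ fails to be a topological manifold exactly at the vertices whose links are not simply connected* [7].

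*ii) Every homology $m$-manifold with $m\ge4$ has a resolution* [8,9]. *For $m=4$, one is obtained by replacing a cone neighborhood of each singular vertex with a compact contractible topological 4-manifold having the same boundary.*

*iii) A proper cell-like map between topological manifolds without boundary, of the same dimension at least five, can be approximated by homeomorphisms* [13].

These results show that taking a cone erases the difference between a homology manifold and a manifold.

**Lemma (2.4).** *Let $L$ be a connected homology $m$-manifold with $m\ge4$, and let $M$ be a resolution. Then $|L|\times{\bf R}$ is homeomorphic to $M\times{\bf R}$. The open cones over $|L|$ and $M$ are homeomorphic, apex to apex, and so are the suspensions.*

Triangulate the polyhedron $|L|\times S^1$. It is a homology manifold of dimension at least five. The link of any point $(x,s)$ is the suspension of the link of $x$ in $|L|$. The latter is connected, so the former is simply connected. By Thm.(2.3i), $|L|\times S^1$ is a topological manifold, and hence so is $|L|\times{\bf R}$.

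The map $M\times{\bf R}\to|L|\times{\bf R}$ is proper and cell-like, so the two spaces are homeomorphic by Thm.(2.3iii). Each has two ends. After a reflection of ${\bf R}$ if necessary, the homeomorphism preserves each end. Compactifying one end gives the open cones, and compactifying both gives the suspensions. Q.E.D.

The triangulations of conifolds can now be described completely.

**Theorem (2.5).** *In every dimension $n\ge2$, $|K|$ is a conifold if and only if $K$ is a homology conifold.*

Suppose that $|K|$ is a conifold. A cone over a manifold is a manifold away from its apex, so by compactness $|K|$ has only finitely many non-manifold points. The interior of every simplex of positive dimension therefore contains a manifold point, and (2) gives the required homology of its link. A vertex $v$ is the apex of a cone over a nonempty connected manifold, so $H_i(|K|,|K|-v)=0$ for $i=0,1$. By (2), its link is nonempty and connected.

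Conversely, let $K$ be a homology conifold. The open star of a vertex $v$ is the open cone over $|\mathrm{lk}(v)|$. If $n\le4$, this link is a closed connected manifold. If $n\ge5$, Lemma (2.4) identifies the open star with $cM_v$, where $M_v$ is a closed connected manifold. Any point that is not a vertex lies in some open star away from the apex. It is therefore a manifold point, with a neighborhood $cS^{n-1}$. Q.E.D.

Note that the theorem contains no condition on a fundamental group. To know that a vertex is a manifold point, one must know that its link is simply connected. To know that it is a conifold point, one does not.

## 3. PL and Smooth Structures on Conifolds

A gravitational history requires more than a topology. Let CAT stand for PL or smooth, and let $B\mathrm{CAT}$ be the corresponding stable classifying space, $B\mathrm{PL}$ or $BO$. The following results are from Ref. [10], Essays I, IV and V, together with Ref. [14].

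**Theorem (3.1).** *Let $M$ be a topological manifold without boundary, of dimension at least five, and let $t_M:M\to B\mathrm{Top}$ classify its stable tangent bundle.*

*i) $M$ has a CAT structure if and only if $t_M$ lifts to $B\mathrm{CAT}$. In particular, $M$ has one if $M\times{\bf R}^s$ does.*

*ii) $B\mathrm{PL}\to B\mathrm{Top}$ is a principal fibration with fiber $K({\bf Z}_2,3)$. The obstruction to a lift is $ks(M)\in H^4(M;{\bf Z}_2)$. When it vanishes, the concordance classes of PL structures correspond to $H^3(M;{\bf Z}_2)$. The spaces $\mathrm{Top}/O$ and $\mathrm{PL}/O$ are connected and have finite homotopy groups, and $\mathrm{PL}/O$ is 6-connected.*

*iii) Let $\Theta$ be a CAT structure on an open neighborhood of $M\times0$ in $M\times{\bf R}^s$. Suppose it is a product along ${\bf R}^s$ near a closed set $C_0\subset M\times0$. Given a compact set $C_1\subset M\times0$, one can change $\Theta$ within an arbitrarily small neighborhood of $C_1$ so that it is a product near $C_0\cup C_1$.*

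For the rest of this section let $K$ be a homology conifold with $n\ge6$. Let $X^\circ$ be $|K|$ with all vertices deleted. It is a connected topological manifold.

Write $x_v$ for the barycentric coordinates, and let $W$ be the compact polyhedron on which all $x_v\le2/3$. The sets $\{1/2<x_v<1\}$ are disjoint copies of $|\mathrm{lk}(v)|\times{\bf R}$. Thus $X^\circ$ is homeomorphic to the interior of $W$.

**Lemma (3.2).** *$|K|$ is homeomorphic to a CAT conifold if and only if $X^\circ$ has a CAT structure.*

A homeomorphism with a CAT conifold gives a CAT structure on $X^\circ-S$ for some finite set $S$. A connected manifold of dimension at least two has a homeomorphism carrying any finite set into any nonempty open set. One may therefore assume that $S$ misses $W$. The interior of $W$, and hence $X^\circ$, then has a CAT structure.

Conversely, let $X^\circ$ have a CAT structure. By Lemma (2.4), each set $\{1/2<x_v<1\}$ is homeomorphic to $M_v\times{\bf R}$, where $M_v$ is a closed connected manifold of dimension $n-1\ge5$. By Thm.(3.1iii) the structure can be made a product near each $M_v\times0$. Cutting along these hypersurfaces displays $|K|$ as a compact CAT manifold together with the cones over its boundary components. Q.E.D.

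The links of the $(n-4)$-simplices of $K$ are combinatorial 3-manifolds with the homology of $S^3$. Any such manifold $\Sigma$ bounds a combinatorial 4-manifold $V$ with $H_1(V)=0$ and even intersection form. The Rokhlin invariant

$$\mu(\Sigma)=\tfrac18\,\mathrm{sign}(V)\bmod2\tag{3}$$

is independent of $V$ and of orientations [15].

**Definition (3.3).** *The Rokhlin chain of $K$ is the mod 2 chain*

$$\rho(K)=\sum_{\dim\sigma=n-4}\mu(\mathrm{lk}(\sigma))\,\sigma .$$

**Theorem (3.4).** *Let $K$ be a homology conifold with $n\ge6$. Then $|K|$ is homeomorphic to a PL conifold if and only if $\rho(K)$ is a mod 2 boundary in $K$. For $n=6,7,8$ this is also the condition for $|K|$ to be homeomorphic to a smooth conifold.*

It must be shown that $\rho(K)$ is dual to $ks(X^\circ)$. This is the classical formula [11,12]. Since $X^\circ$ is open and need not be orientable, the argument is given here. All coefficients are ${\bf Z}_2$.

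Write $K^j$ for the $j$-skeleton. Links of dimension at most two are spheres, so $U=|K|-|K^{n-4}|$ is a PL manifold. Its PL structure lifts $t_{X^\circ}$ over $U$. By Thm.(3.1ii), this defines a class $\kappa\in H^4(X^\circ,U)$ that maps to $ks(X^\circ)$. Poincaré duality with locally finite chains gives

$$H^4(X^\circ,U)\cong H_{n-4}(K^{n-4},K^0),\qquad H^4(X^\circ)\cong H_{n-4}(K,K^0).$$

Since $n-4\ge2$, the first group is the group of $(n-4)$-cycles of $K$ and the second is $H_{n-4}(K)$. The natural map sends a cycle to its homology class.

The coefficient in $\kappa$ of a simplex $\sigma$ is found by restricting to its open star. This star is $c\Sigma\times{\bf R}^{n-4}$, where $\Sigma=\mathrm{lk}(\sigma)$. Choose $V$ as in (3), and let $Q$ be the homology 4-manifold obtained by coning off $\partial V$ with apex $q$.

The manifold $Q\times{\bf R}^{n-4}$ is PL away from $q\times{\bf R}^{n-4}$. By excision, its relative class in $H^4(Q,Q-q)={\bf Z}_2$ is the coefficient sought. The map $H^4(Q,Q-q)\to H^4(Q)$ is an isomorphism, so the coefficient equals $ks(Q\times{\bf R}^{n-4})$.

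By Lemma (2.4), this is $ks(M)$, where $M$ is $V$ capped with a contractible manifold. Now $M$ is a closed spin topological 4-manifold with the same signature as $V$. For such manifolds $ks(M)=\mathrm{sign}(M)/8\bmod2$ [8]. Hence $\kappa$ is dual to $\rho(K)$, and the first assertion follows from Lemma (3.2).

Finally, $X^\circ$ deformation retracts onto the union of the dual cells of the simplices of positive dimension. This is a complex of dimension $n-1$. The obstructions to smoothing a PL structure lie in $H^{i+1}(X^\circ;\pi_i(\mathrm{PL}/O))$ with $i\ge7$, so they vanish when $n\le8$. Q.E.D.

## 4. Decidability of Conifolds

The characterizations above can now be turned into algorithms. It is convenient to treat topological conifolds first, then PL and smooth conifolds, and last the exceptional dimension.

### 4.1 Algorithmic Decidability of Topological Conifolds

**Theorem (4.1).** *There is an algorithm that decides whether the underlying space of a finite simplicial complex is a conifold. It applies in all dimensions, and its running time is polynomial in the total number of simplices.*

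Check that the complex is connected, and list the links of all its simplices. Compute the homology of each link from the Smith normal forms of its boundary matrices, which takes polynomial time [16]. Then compare the results with Def.(2.2). The answer is correct by Thm.(2.5). Q.E.D.

The contrast with manifolds is already visible for suspensions. Let $\Sigma$ be a combinatorial $(n-1)$-manifold with the homology of a sphere, where $n\ge5$. Its suspension is always a conifold. By Thm.(2.3i), it is a manifold exactly when $\Sigma$ is simply connected. That condition is undecidable, by Ref. [4] for $n\ge6$ and by Ref. [6] for $n=5$. Thus one can always certify that the singularities are isolated and conical, but one cannot always tell whether there are any.

### 4.2 Algorithmic Decidability of PL and Smooth Conifolds

**Theorem (4.2).** *For $n\neq5$ it is decidable whether $|K|$ is homeomorphic to a PL conifold. For $n\le8$, $n\ne5$, the same algorithm decides whether $|K|$ is homeomorphic to a smooth conifold.*

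First apply Thm.(4.1), and reject $K$ if it fails. If $n\le4$, a complex that passes is a combinatorial conifold. It is then a smooth conifold as well, since PL manifolds of these dimensions are smoothable.

For $n\ge6$, compute the Rokhlin invariant of the link $\Sigma$ of each $(n-4)$-simplex. To do so, enumerate combinatorial 4-manifolds with boundary, using Ref. [3]. Stop at the first whose boundary is isomorphic to $\Sigma$, whose first homology vanishes and whose intersection form is even. One exists, so the search ends, and (3) gives $\mu(\Sigma)$.

Whether $\rho(K)$ bounds is then a system of linear equations over ${\bf Z}_2$. Thm.(3.4) completes the proof. Q.E.D.

For $n\ge9$ the higher smoothing obstructions must also be evaluated. The difficulty is that $K$ does not supply a PL tangent bundle. Even when $X^\circ$ has a PL structure, it need not be compatible with the triangulation. The first lemma below produces a combinatorial manifold after multiplication by the torus $T^5$, and the second tests it. They are proved in Appendices A and B.

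**Lemma (4.3).** *There is an algorithm which, given a homology manifold $P$ such that $|P|\times T^5$ admits a PL structure, constructs a combinatorial manifold homeomorphic to $|P|\times T^5$.*

**Lemma (4.4).** *For each $d\ge5$ there is an algorithm that decides whether a closed combinatorial $d$-manifold is homeomorphic to a smooth manifold.*

**Theorem (4.5).** *For each $n\ne5$ it is decidable whether $|K|$ is homeomorphic to a smooth conifold.*

Only $n\ge9$ remains. Smooth conifolds are PL conifolds, so reject $K$ if it fails the test of Thm.(4.2). Otherwise triangulate the double $P=\partial(W\times[0,1])$ of $W$. This is a homology $n$-manifold, and $Z=|P|\times T^5$ is a closed topological manifold by Lemma (2.4).

The interior of $W$ is open in $|P|$, so $X^\circ\times{\bf R}^5$ embeds as an open subset of $Z$. Also, $|P|$ is bicollared in $X^\circ\times{\bf R}$, so $Z\times{\bf R}$ embeds as an open subset of $X^\circ\times{\bf R}\times T^5$. By Thm.(3.1i), $X^\circ$ has a CAT structure if and only if $Z$ does.

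In particular, $Z$ has a PL structure. Lemma (4.3) constructs a combinatorial manifold homeomorphic to $Z$, and Lemma (4.4) decides whether it is smoothable. By Lemma (3.2), this is the answer for $|K|$. Q.E.D.

### 4.3 Undecidability in Five Dimensions

The proof of Lemma (3.2) cuts the ends of $X^\circ$ along CAT hypersurfaces. For $n=5$ these would be 4-manifolds, and Thm.(3.1iii) does not apply. The resulting gap can be used to encode word problems.

The encoding uses handlebodies in the manner of Markov [17]. Its obstruction comes from passing to a finite spin cover, as in work of Bohr [18]. There one applies the theorems of Furuta and Donaldson [19], by which every closed smooth spin 4-manifold satisfies

$$b_2\ge\tfrac54\,|\mathrm{sign}|.\tag{4}$$

The conversion of a word into a central involution follows Coudron and Slofstra [20], in the linear form of Ref. [6], Proposition 3.1.

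**Lemma (4.6).** *Given a finite presentation $G=\langle g_1,\dots,g_p\mid R\rangle$ and a word $w$, one can construct a connected homology 4-manifold $L_w$ that has a resolution $M_w$ with the following properties.*

*i) If $w=1$ in $G$, then $M_w$ has a smooth structure.*

*ii) If $w$ is nontrivial in some finite quotient of $G$, then $M_w$ is not homotopy equivalent to a closed smooth 4-manifold.*

Define

$$G_w=\langle g_1,\dots,g_p,a,b\mid R,\ [waw^{-1},b]\rangle,\qquad z=[a,b].$$

Draw a Kirby diagram with a dotted circle for each generator and a 0-framed curve for each relator of $G_w$. Add one more curve, representing $z$, with framing 1. Let $H$ be the resulting handlebody. It has $r=|R|+2$ two-handles.

The class $w_2(H)$ is represented by the cellular cocycle given by the framings mod 2 ([15], Section 5.7). This cocycle $\omega$ is 1 on the handle of $z$ and 0 on the others. Let $D=\partial(H\times[0,1])$ be the double of $H$. Its stable tangent bundle is pulled back from $H$.

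Let $E$ be the $E_8$ plumbing with its boundary, the Poincaré sphere, coned off. It is a homology 4-manifold, and it is resolved by Freedman's manifold $\|E8\|$. The latter is simply connected and spin, with $b_2=\mathrm{sign}=8$ and $ks=1$. Set

$$L_w=D\,\#\,2r\,E,\qquad M_w=D\,\#\,2r\,\|E8\|,$$

with all copies of $E$ oriented alike. A triangulation of $L_w$ can be constructed from the diagram.

Suppose first that $w=1$ in $G$. Then $z=1$ in $G_w$. Let $D_0$ be the double of $H$ with the handle of $z$ omitted. It is spin and has fundamental group $G_w$. The manifold $D$ is obtained from $D_0$ by surgery on a null-homotopic circle. Hence $D=D_0\#S$, where $S$ is an $S^2$-bundle over $S^2$.

The core of the handle of $z$, together with a null-homotopy that avoids this handle, is a sphere on which $\omega=1$. Thus $H$ is not spin, and neither is $D$, which contains it. It follows that $S=CP^2\#\overline{CP^2}$.

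Now $S\#2r\|E8\|$ is simply connected, has an odd indefinite intersection form and has $ks=0$. By Freedman's classification [8], it is homeomorphic to $(16r+1)CP^2\#\overline{CP^2}$. Therefore $M_w$ is smoothable.

Suppose next that $w$ has image $\bar w\ne1$ in a finite quotient $F$ of $G$. Let $\Lambda$ be the ${\bf Z}_2$ vector space with basis $\zeta$ and $e_h$, $h\in F$. The group $F$ permutes the $e_h$ by left multiplication and fixes $\zeta$. Let $\beta$ be the automorphism of $\Lambda$ that sends $e_1$ to $e_1+\zeta$ and fixes the other basis vectors.

In the finite group $\Phi=\Lambda\rtimes\langle F,\beta\rangle$, the element $\zeta$ is central of order two, and

$$[e_{\bar w},\beta]=1,\qquad[e_1,\beta]=\zeta .$$

So the map $G\to F$ extends to a homomorphism $\phi:G_w\to\Phi$ with $\phi(a)=e_1$, $\phi(b)=\beta$ and $\phi(z)=\zeta$.

This induces a homomorphism $\pi_1(H)\to\Phi/\langle\zeta\rangle$. Let $\tilde H$ be the cover corresponding to its kernel, and let $k$ be its degree. The 0-handles of $\tilde H$ are indexed by elements $y$ of the image. Choose a lift $s(y)\in\Phi$ of each. For a 1-handle running from $y$ to $y'$ and labeled by a generator $g$, define $u\in{\bf Z}_2$ by

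$$s(y)\,\phi(g)=\zeta^{u}\,s(y').$$

The sum of $u$ around the boundary of a 2-handle is 1 exactly when $\phi$ sends its attaching word to $\zeta$. Thus $\delta u$ is the pullback of $\omega$, and $\tilde H$ is spin.

The double $\tilde D$ of $\tilde H$ is then spin. It has signature zero, and $b_2(\tilde D)\le2rk$ because it has $2rk$ two-handles. The corresponding cover of $M_w$ is $\tilde D\#2rk\|E8\|$. This cover is spin and satisfies

$$|\mathrm{sign}|=16rk,\qquad b_2\le18rk<\tfrac54\cdot16rk .$$

The quantities $w_2$, $b_2$ and $|\mathrm{sign}|$ are homotopy invariants. A closed smooth 4-manifold homotopy equivalent to $M_w$ would therefore have a finite cover violating (4). Q.E.D.

The two cases of the lemma exhaust all words when $G$ is residually finite. The word problem is solvable in each finitely presented group of this kind, but Kharlampovich, Myasnikov and Sapir [21] showed that its difficulty has no recursive bound.

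**Theorem (4.7).** *For every recursive function $f$ there is a finitely presented residually finite group whose word problem cannot be solved in time $f(m)$ on words of length $m$.*

This is enough for undecidability. Related consequences of the theorem are discussed by Rauzy [22].

**Theorem (4.8).** *No algorithm decides whether a 5-dimensional complex is homeomorphic to a PL conifold, or whether it is homeomorphic to a smooth conifold. This remains true among complexes that triangulate conifolds.*

Let $K_w$ be the suspension of $L_w$. It is a homology conifold. If $w=1$ in $G$, then by Lemma (2.4) $|K_w|$ is homeomorphic to the suspension of $M_w$. By Lemma (4.6i) this is a smooth conifold, and hence a PL conifold.

Conversely, suppose that $|K_w|$ is homeomorphic to a PL conifold. A suspension point then has two cone neighborhoods, one over $|L_w|$ and one over a closed PL 4-manifold $M'$. Choose smaller punctured cones $U_1\supset V_1\supset U_2\supset V_2$ alternately from the two. The inclusions $U_2\subset U_1$ and $V_2\subset V_1$ are homotopy equivalences. Therefore $U_2\subset V_1$ has both a left and a right homotopy inverse.

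It follows that $M_w\simeq|L_w|\simeq M'$, and $M'$ is smoothable. By Lemma (4.6ii), $w$ is trivial in every finite quotient of $G$.

Now assume that either algorithm exists, and compose it with the construction of $K_w$. The result halts on every pair consisting of a presentation and a word. It correctly decides whether $w=1$ whenever the group is residually finite.

Let $T(m)$ be its longest running time on inputs of total length at most $m$. This function is recursive. The word problem of any fixed finitely presented residually finite group would then be solvable in time $T(2m)+2m$ for all large $m$. This contradicts Thm.(4.7). Q.E.D.

## 5. Euclidean Functional Integrals in Higher Dimensions

For $n\ge3$, the link of every $(n-2)$-simplex of a homology conifold is a circle. Deficit angles, and hence the Regge action $I_K[s]$ for edge lengths $s$, are therefore defined in the usual way [23]. The triangulation need not be combinatorial. The discrete form of (1) is

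$$\langle A\rangle=\frac{\sum_{K\in\mathcal L}\int Ds\;A(s)\,e^{-I_K[s]}}{\sum_{K\in\mathcal L}\int Ds\;e^{-I_K[s]}},\tag{5}$$

and Section 4 supplies the list $\mathcal L$.

**Procedure (5.1).** *For $N=1,2,\dots$, form one complex from each isomorphism class of connected complexes that are unions of $N$ $n$-simplices. Keep those that satisfy Def.(2.2). Call the resulting list $\mathcal L_{\rm Top}$.*

This list contains every triangulation of every closed $n$-conifold, and nothing else. For $n=4$ it is the list of Schleich and Witt with isomorphic complexes identified. For $n\ge5$ no procedure can produce the analogous list for manifolds in order of size, by the remark following Thm.(4.1).

**Procedure (5.2).** *For $n\ne5$, keep the members of $\mathcal L_{\rm Top}$ accepted by the algorithm of Thm.(4.5). Call the resulting list $\mathcal L_{\rm smooth}$.*

This list consists exactly of the triangulations of spaces homeomorphic to smooth conifolds, so it includes all closed smooth manifolds. For $n=6,7,8$ the additional test is only that $\rho(K)$ bounds. For $n=5$, Thm.(4.8) rules out such a procedure. In that dimension one can use the combinatorial conifolds instead, since they are decidable.

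A triangulation that is not combinatorial does not single out a PL structure. For $n\ge6$, however, the structures can be counted. When $\rho(K)$ bounds, Thm.(3.1ii) and duality show that $X^\circ$ has exactly $|H_{n-3}(K;{\bf Z}_2)|$ concordance classes of PL structures. This number is computable and can be included as a weight in (5) if desired.

As in four dimensions, the lists contain each space many times. The results above concern membership in the lists. They do not remove these repetitions or address the convergence of (5).

## 6. Conclusion

The decidability of conifolds is not special to low dimensions. In every dimension, a polynomial time computation of homology determines whether a complex triangulates a conifold. For $n\ge5$ the corresponding question for manifolds has no algorithmic answer. Requiring a PL or smooth structure preserves decidability in every dimension except five, where it destroys it.

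No bound on running time has been proved here for the PL and smooth tests. The smooth test for $n\ge9$ also uses a finite table depending on $n$, which Appendix B shows to exist but does not write out. Making these tests efficient would be the next step toward using them in numerical work.

## Appendix A: Proof of Lemma (4.3)

The method is to multiply by a torus and work one block at a time, a device that goes back to Novikov and to Kirby and Siebenmann [10]. It uses the topological rigidity of tori in its relative form [24].

**Theorem (A.1).** *Let $B$ be a compact topological manifold of dimension at least five that is homotopy equivalent to a torus. Let $f$ be a homotopy equivalence from a compact manifold to $B$ that restricts to a homeomorphism of the boundaries. Then $f$ is homotopic, relative to the boundary, to a homeomorphism.*

Put $Z=|P|\times T^5$, and let $x_v$ be the barycentric coordinates of the first factor. For a simplex $\sigma$ of $P$, define the *block* $B_\sigma$ to be the set of points at which $x_v=\max_u x_u$ for all $v\in\sigma$. It is the product of $T^5$ with the dual cell of $\sigma$.

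That dual cell is a cone over a homology manifold with the homology of a sphere. By Lemma (2.4), $B_\sigma$ is therefore a compact topological manifold, of dimension at least five and homotopy equivalent to $T^5$. Write $\tau>\sigma$ when $\sigma$ is a proper face of $\tau$. The boundary of $B_\sigma$ is the union of the $B_\tau$ with $\tau>\sigma$, and the interiors of the blocks partition $Z$. Fix a triangulation of $Z$ in which the blocks are subcomplexes.

**Definition (A.2).** *A model of $Z$ consists of a closed combinatorial manifold $Y$, subcomplexes $Y_\sigma$ and a simplicial map $f:Y\to Z$ such that:*

*i) each $Y_\sigma$ is a combinatorial manifold of the same dimension as $B_\sigma$, with boundary the union of the $Y_\tau$ for $\tau>\sigma$, and the interiors of the $Y_\sigma$ partition $Y$;*

*ii) $f$ maps each $Y_\sigma$ into $B_\sigma$ by a homotopy equivalence.*

Models can be enumerated. That a complex is a combinatorial manifold has a finite certificate, consisting of moves that reduce its links to standard spheres or balls [25]. That a simplicial map is a homotopy equivalence also has a finite certificate, consisting of a simplicial inverse and simplicial homotopies on suitable subdivisions.

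The algorithm searches until it finds a model, and then outputs $Y$. It remains to show that any model is homeomorphic to $Z$, and that a model exists when $Z$ has a PL structure.

Let a model be given, and treat the simplices of $P$ in order of decreasing dimension. Assume that $f$ is already a homeomorphism $Y_\tau\to B_\tau$ for every $\tau>\sigma$. It is then a homeomorphism $\partial Y_\sigma\to\partial B_\sigma$.

By Thm.(A.1), $f|Y_\sigma$ is homotopic, relative to the boundary, to a homeomorphism. Keep this homotopy constant on the other $Y_\lambda$ with $\dim\lambda\ge\dim\sigma$. Extend it successively over the remaining $Y_\lambda$, with values in $B_\lambda$, by the homotopy extension property. At the end of the induction $f$ is a continuous bijection, and hence a homeomorphism.

Now let $Z$ have a PL structure $\Theta$. It will be adjusted so that all the blocks become PL submanifolds. Let $A_\sigma$ be the vector space of tuples $(a_v)_{v\in\sigma}$ with sum zero. Add a small $a\in A_\sigma$ to the coordinates of a point in the interior of $B_\sigma$. This identifies a neighborhood of $\mathrm{int}\,B_\sigma\times0$ in $\mathrm{int}\,B_\sigma\times A_\sigma$ with a neighborhood of $\mathrm{int}\,B_\sigma$ in $Z$.

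Call $\Theta$ *split* at $b\in\mathrm{int}\,B_\sigma$ if, in this chart near $b$, it is the product of a PL structure on an open set of $\mathrm{int}\,B_\sigma$ with the linear structure of $A_\sigma$.

Suppose that $\Theta$ is split at $b\in\mathrm{int}\,B_\tau$, and that $\tau>\sigma$. Near $b$ the structure is a product $J\times A_\tau$, with $J$ a PL manifold. In this chart $B_\sigma$ is

$$J\times\{a\in A_\tau:\ a_v=\max\nolimits_{u\in\tau}a_u\ \text{ for all }v\in\sigma\}.\tag{6}$$

Moreover $A_\tau=A'\oplus A_\sigma$, where $A'$ consists of the tuples that are constant on $\sigma$. The second factor of (6) is a convex polyhedral cone with nonempty interior in $A'$. Hence $\Theta$ is split at all points of $\mathrm{int}\,B_\sigma$ sufficiently near $b$.

Proceed once more in order of decreasing dimension. If $\Theta$ is split along the interior of $B_\tau$ for all $\tau>\sigma$, then by the last paragraph it is split along $\mathrm{int}\,B_\sigma$ outside a compact set. Since $\dim B_\sigma\ge5$, Thm.(3.1iii) makes it split along all of $\mathrm{int}\,B_\sigma$. The change is confined to a small neighborhood of a compact subset of $\mathrm{int}\,B_\sigma$, which can be chosen to miss the blocks already treated.

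In the final structure, (6) shows that every block is a PL submanifold. Take a combinatorial triangulation $Y$ of $(Z,\Theta)$ with the blocks as subcomplexes $Y_\sigma$. After subdividing $Y$, let $f$ be a simplicial approximation of the identity map to the fixed triangulation of $Z$. Both $f$ and its linear homotopy to the identity preserve blocks. Thus $(Y,f)$ is a model. Q.E.D.

## Appendix B: Proof of Lemma (4.4)

The idea is that a lifting problem whose fiber has finite homotopy groups is a finite search. Arguments of this kind go back to Brown, and were applied to manifolds by Nabutovsky, Manin and Weinberger [26].

Fix $d$. The space $B\mathrm{PL}$ is an H-space with finitely generated homotopy groups, so it admits a $(d+1)$-connected map from a finite polyhedron. Extend the corresponding PL bundle over a regular neighborhood of that polyhedron in Euclidean space. Inside the total space, take a regular neighborhood of the polyhedron.

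This gives a compact combinatorial manifold $\Omega$ whose stable tangent map $\Omega\to B\mathrm{PL}$ is $(d+1)$-connected. One may take $\dim\Omega=d+j$ with $j\ge d+2$.

Let $Y$ be a closed combinatorial $d$-manifold. Its stable tangent map factors up to homotopy through a map $Y\to\Omega$. By general position, this map can be taken to be a PL embedding in the interior. Its normal block bundle is stably trivial, and is therefore trivial because $j\ge d+2$ [27]. Thus $Y\times[0,1]^j$ has a PL embedding in $\Omega$.

Such an embedding can be found by search. It is simplicial on suitable subdivisions, and their vertices can be moved within their carriers to rational points. Any such embedding has codimension zero and so preserves stable tangent bundles. Restricting to $Y\times0$ and taking a simplicial approximation gives a subdivision $Y'$ and a simplicial map $g:Y'\to\Omega$ with $t_\Omega\circ g\simeq t_Y$.

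Order the vertices of $\Omega$, so that it becomes a simplicial set. Pull back the fibration $BO\to B\mathrm{Top}$ along $t_\Omega$, and replace the result by a minimal Kan fibration $\mathcal E\to\Omega$ [28]. Its fiber has the homotopy type of $\mathrm{Top}/O$.

By minimality, the number of $m$-simplices of $\mathcal E$ with prescribed faces and prescribed projection is at most the order of $\pi_m(\mathrm{Top}/O)$, which is finite. By induction, $\mathcal E$ has finitely many simplices in each dimension. Its $d$-skeleton, together with $\Omega$ and the projection, is a finite table that depends only on $d$. This table is made part of the algorithm.

Order the vertices of $Y'$ so that $g$ is weakly order preserving. By Thm.(3.1i), $Y$ is homeomorphic to a smooth manifold if and only if $t_\Omega\circ g$ lifts to $BO$. Since $\mathcal E\to\Omega$ is a Kan fibration, this happens if and only if $g$ has a simplicial lift to $\mathcal E$. There are only finitely many ways to assign simplices of $\mathcal E$ to those of $Y'$, and each can be checked. Q.E.D.
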